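# Euclidean k-means and k-median in time $k^{O(k/\varepsilon)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a $D^2$-sampling algorithm that $(1+\varepsilon)$-approximates Euclidean $k$-means in time $O(ndk)+d\cdot\mathrm{poly}(k/\varepsilon)+k^{O(k/\varepsilon)}$. The best previous exponential term was $(k/\varepsilon)^{O(k/\varepsilon)}$. For fixed $k$, the dependence on $\varepsilon$ becomes $2^{O(1/\varepsilon)}$. The same bound holds for $k$-median, where the best previous term was $2^{\tilde O(k/\varepsilon^2)}$, and for every fixed power of the distance. The algorithm extends to constrained clustering and can be derandomized at polynomial cost. We prove a matching unconditional lower bound on the length of its candidate list. Finally, we give a $2^{\tilde O(k/\varepsilon)}\mathrm{poly}(n,d)$ scheme for every monotone norm objective, improving the previous exponent $\tilde O(k/\varepsilon^5)$.

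## 1. Introduction

Fix a real number $z\ge1$. Let $P$ be a multiset of $n$ points in $\mathbb R^d$, let $k\ge2$, and let $0<\varepsilon\le1/2$. For $Q\subseteq P$ write
$$\mathrm{cost}(Q,C)=\sum_{p\in Q}\mathrm{dist}(p,C)^z,\qquad \Delta(Q)=\min_{c\in\mathbb R^d}\mathrm{cost}(Q,c).$$
The *$(k,z)$-clustering problem* asks for $k$ centers $C\subset\mathbb R^d$ minimizing $\mathrm{cost}(P,C)$. We denote the optimum by $\mathrm{OPT}$. The case $z=2$ is $k$-means and the case $z=1$ is $k$-median. Hidden constants may depend on $z$, and running times are in the real RAM model.

A tuple $(c_1,\dots,c_k)$ *serves* a partition $(Q_1,\dots,Q_k)$ of $P$ if, after reordering the centers,
$$\sum_i\mathrm{cost}(Q_i,c_i)\le(1+\varepsilon)\sum_i\Delta(Q_i).$$
The *list problem* [DX15, BJK18] asks for a short list of tuples, one of which serves an unknown partition. Such a list solves any constrained version of the problem (with capacities, for example) for which one can compute the best feasible assignment to given centers.

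### Previous results

**$k$-means.** Building on Kumar, Sabharwal and Sen [KSS10], Jaiswal, Kumar and Sen [JKS12] gave a $D^2$-sampling scheme with running time $nd\,2^{\tilde O(k^2/\varepsilon)}$. Jaiswal, Kumar and Yadav [JKY15] improved this to $nd\,(k/\varepsilon)^{O(k/\varepsilon)}$. Feldman, Monemizadeh and Sohler [FMS07] achieve $O(ndk)+d\cdot\mathrm{poly}(k/\varepsilon)+2^{\tilde O(k/\varepsilon)}$. These remain the best algorithms listed in [CKSS26, KM26]. To our knowledge, no exponential term below $(k/\varepsilon)^{O(k/\varepsilon)}$ was known, even for $k=2$.

**Lists.** For $k$-means, Bhattacharya, Jaiswal and Kumar [BJK18] construct lists of size $(k/\varepsilon)^{O(k/\varepsilon)}$ and prove a lower bound of $2^{\tilde\Omega(k/\sqrt\varepsilon)}$.

**Deterministic algorithms.** Cohen-Addad, Saulpic and Schwiegelshohn [CSS23] achieve time $2^{\tilde O(k^2/\varepsilon^{O(1)})}\mathrm{poly}(n,d)$.

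**$k$-median and lower bounds.** Karthik and Minzer [KM26], following [CKSS26], rule out time $2^{(k/\varepsilon)^{1-\beta}}\mathrm{poly}(n,d)$ for $k$-means and $k$-median, for every constant $\beta>0$. Their hypothesis, Almost ETH, says that sparse 3-SAT has no $2^{n^{1-\Omega(1)}}$-time algorithm. They record $2^{\tilde O(k/\varepsilon^2)}\mathrm{poly}(n,d)$ as the best upper bound for $k$-median, which leaves the power of $\varepsilon$ undetermined.

**General norms.** Abbasi et al. [ABB+23] minimize any monotone norm of the distance vector in time $2^{\tilde O(k/\varepsilon^5)}\mathrm{poly}(n,d)$.

### New results

**Theorem 1.** For every fixed $z\ge1$, a $(1+\varepsilon)$-approximation for Euclidean $(k,z)$-clustering can be computed

- **(a)** with probability at least $0.9$, in time $O(ndk)+d\cdot\mathrm{poly}(k/\varepsilon)+k^{O(k/\varepsilon)}$;
- **(b)** deterministically, in time $k^{O(k/\varepsilon)}\,\mathrm{poly}(n,d)$.

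**Theorem 2.** Fix $z\ge1$.

- **(a)** In time $O(ndk)+d\,k^{O(k/\varepsilon)}$ one can compute a random list of $k^{O(k/\varepsilon)}$ tuples such that each fixed partition is served with probability at least $0.95$.
- **(b)** In deterministic time $k^{O(k/\varepsilon)}\mathrm{poly}(n,d)$ one can compute a list of $n^4k^{O(k/\varepsilon)}$ tuples that serves every partition.
- **(c)** For all $k\ge2$ and $\varepsilon\le10^{-5}$, there is an instance on which any random list that serves each partition with probability at least $1/2$ needs $k^{\Omega(k/\varepsilon)}$ tuples.

For the last theorem, let $f$ be a norm on $\mathbb R^P$ that is monotone on nonnegative vectors. We assume an oracle that, given $x\ge0$, returns $f(x)$ and an *approximate subgradient*. This is a vector $w\ge0$ with
$$\langle w,x\rangle\ge f(x)/(1+\varepsilon)\quad\text{and}\quad\langle w,y\rangle\le f(y)\ \text{ for all }y\ge0.$$
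Exact subgradients are explicit for the usual objectives, such as ordered $k$-median, socially fair $k$-means and priority $k$-center.

**Theorem 3.** With probability at least $0.9$, one can find $k$ centers that minimize $f\big((\mathrm{dist}(p,C))_{p\in P}\big)$ within a factor $1+\varepsilon$, using $2^{O((k/\varepsilon)\log^2(k/\varepsilon))}\mathrm{poly}(n,d)$ time and oracle calls.

The exponential terms compare as follows.

| Problem | Previous | This paper |
|---|---|---|
| $k$-means, plain or constrained | $(k/\varepsilon)^{O(k/\varepsilon)}$ | $k^{O(k/\varepsilon)}$ |
| $k$-means, deterministic | $2^{\tilde O(k^2/\varepsilon^{O(1)})}$ | $k^{O(k/\varepsilon)}$ |
| $k$-median | $2^{\tilde O(k/\varepsilon^2)}$ | $k^{O(k/\varepsilon)}$ |
| Monotone norms | $2^{\tilde O(k/\varepsilon^5)}$ | $2^{\tilde O(k/\varepsilon)}$ |
| List size, lower bound | $2^{\tilde\Omega(k/\sqrt\varepsilon)}$ | $k^{\Omega(k/\varepsilon)}$ |

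The optimal list size is therefore $k^{\Theta(k/\varepsilon)}$. Under Almost ETH, the optimal exponent for $k$-median is $(k/\varepsilon)^{1\pm o(1)}$.

For randomized $k$-means, the exponent improves by the factor $\log(k/\varepsilon)/\log k$. This factor is unbounded when $k=(1/\varepsilon)^{o(1)}$, which includes the fixed-$k$ setting of [JKS12]. When $k\ge(1/\varepsilon)^{\Omega(1)}$, the old and new exponents have the same order, and Theorem 2(c) shows that no algorithm for the list problem can do better. We do not prove that the factor $\log k$ is necessary for arbitrary algorithms.

### Ideas and their sources

Earlier $D^2$-sampling schemes look for $O(1/\varepsilon)$ sample points that are nearly uniform in a cluster, and take their centroid [IKI94]. Making the points uniform requires a sample whose size is superlinear in $1/\varepsilon$. Guessing the right subset then costs $(k/\varepsilon)^{\Theta(1/\varepsilon)}$ per cluster.

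We instead write each point as a center of a rough solution plus a residual, and estimate the sum of the residuals by importance weighting. For $z=2$, a sample of size $\mathrm{poly}(k)/\varepsilon$ suffices. The weights are unknown, but they can be randomly rounded to integers with sum $O(1/\varepsilon)$. This leaves $\binom{\mathrm{poly}(k)/\varepsilon}{O(1/\varepsilon)}=k^{O(1/\varepsilon)}$ possibilities. For other $z$ we use the fact, familiar from Weiszfeld's algorithm, that an optimal center is a weighted mean of its cluster.

Using rough centers as proxies for nearby points appears in [BJK18], and sampling in one round from a rough solution appears in [GJK19]. Our rounding is a variant of Maurey's empirical method. Theorem 3 combines the sampling framework of [ABB+23] with a center update in the style of Bădoiu and Clarkson [BC03].

## 2. Candidates for one cluster

A *rough solution* consists of a set $A$ of at most $k$ *anchors* and a map $a:P\to A$. Put
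$$v_p=p-a(p),\qquad \Phi=\sum_{p\in P}\|v_p\|^z .$$
Let $q$ be any probability distribution on $P$ with
$$2\Phi\,q(p)\ge\|v_p\|^z\quad\text{for all }p. \tag{1}$$
The $D^z$-sampling distribution $q(p)=\|v_p\|^z/\Phi$ qualifies. If $\Phi=0$, every distribution qualifies.

Fix integers $B\ge k$ and $M\ge100z+200$, and set
$$g=\lceil z\rceil+2,\qquad L=40M,\qquad N=BML^g .$$
The *level* $\ell(t)$ of an index $t\ge1$ is the least positive integer $\ell$ with $t\le BM\ell^g$.

A *recipe* is a finitely supported family of nonnegative integers $(y_a)_{a\in A}$, $(x_t)_{t\ge1}$, $(x'_t)_{t\ge1}$. Its *length* is
$$\sum_a y_a+\sum_t(x_t+x'_t)+\sum_{t:\,x_t+x'_t>0}\ell(t).$$
A recipe of length at most $L$ uses only indices $t\le N$. Given a sample $S=(p_1,\dots,p_N)$, such a recipe defines the point
$$c=\frac{\sum_a y_a\,a+\sum_t x_t\,p_t+\sum_t x'_t\,v_{p_t}}{\sum_a y_a+\sum_t x_t}, \tag{2}$$
provided the denominator is positive. Let $\mathcal K(S)$ be the set of all these points.

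**Lemma 4.** There are $B^{O(M)}$ recipes of length at most $L$, and they can be listed in time $B^{O(M)}$.

*Proof.* Let $u=1/B\le1/2$. Summing over all recipes gives
$$\sum u^{\mathrm{length}}=(1-u)^{-|A|}\prod_{t\ge1}\Big(1+\big((1-u)^{-2}-1\big)u^{\ell(t)}\Big).$$
We have $(1-u)^{-|A|}\le4^{uk}\le4$ and $(1-u)^{-2}-1\le6u$. Also,
$$\sum_t u^{\ell(t)}\le BM\sum_{\ell\ge1}\ell^g2^{-\ell}=O(BM).$$
So the sum over recipes is $e^{O(M)}$. Each recipe of length at most $L$ contributes at least $B^{-L}$ to it, which proves the count. Decreasing an entry of a recipe decreases its length. Hence backtracking lists these recipes in $\mathrm{poly}(N)$ time each. ∎

**Lemma 5 (main lemma).** There is a constant $K=K(z)$ with the following property. Let $p_1,\dots,p_N$ be pairwise independent, each with distribution $q$. For every $Q\subseteq P$, with probability at least $1/2$, some $c\in\mathcal K(S)$ satisfies
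$$\mathrm{cost}(Q,c)\le\Delta(Q)+\frac KM\Big(\Delta(Q)+\frac\Phi B\Big).$$

*Proof.* Assume $Q\neq\emptyset$, and put $G=\Delta(Q)+\Phi/B$. If $G=0$, all points of $Q$ coincide with one anchor, and that anchor lies in $\mathcal K(S)$. So assume $G>0$. Everything defined below is used only in the analysis.

**Step 1: a near-optimal center that is a weighted mean.** Let $\delta=200/M$, and define $\rho>0$ by $|Q|\rho^z=\delta G$. We use the Huber-type smoothing
$$\psi(x)=\begin{cases}\|x\|^z,&\|x\|\ge\rho,\\[2pt] \frac z2\rho^{z-2}\|x\|^2+(1-\frac z2)\rho^z,&\|x\|\le\rho.\end{cases}$$
This function is continuously differentiable, with $\nabla\psi(x)=z\max(\|x\|,\rho)^{z-2}x$. It satisfies
$$\max(\|x\|,\rho)^z-\tfrac z2\rho^z\le\psi(x)\le\|x\|^z+\rho^z. \tag{3}$$

Let $c^*$ minimize $\Psi(c)=\sum_{p\in Q}\psi(p-c)$. By (3),
$$\Psi(c^*)\le\Delta(Q)+\delta G,\qquad \mathrm{cost}(Q,c)\le\Psi(c)+\tfrac z2\delta G\ \text{ for all }c. \tag{4}$$
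For $p\in Q$ define
$$r_p=\max(\|p-c^*\|,\rho),\qquad W=\sum_{p\in Q}r_p^{z-2},\qquad \pi_p=\frac{r_p^{z-2}}W,\qquad \sigma^2=\frac{2G}W .$$
Then $\pi$ is a probability distribution on $Q$. The condition $\nabla\Psi(c^*)=0$ says that
$$\sum_p\pi_p(p-c^*)=0. \tag{5}$$

By (3), (4) and the choice of $M$, we have $\sum_p r_p^z\le\Delta(Q)+(1+\frac z2)\delta G\le2G$. Therefore
$$\sum_p\pi_pr_p^2\le\sigma^2,\qquad\text{and so}\qquad\sum_p\pi_pr_p\le\sigma. \tag{6}$$
By Cauchy–Schwarz, and since $z\ge1$,
$$2GW\ge\Big(\sum_p r_p^{z-1}\Big)^2\ge\big(|Q|\rho^{z-1}\big)^2=(\delta G/\rho)^2 .$$
Rearranging gives
$$\sigma/\rho\le2/\delta=M/100. \tag{7}$$

**Step 2: it suffices to get close to $c^*$.** We claim that every point $c$ with
$$\|c-c^*\|^2\le240\,\sigma^2/M \tag{8}$$
satisfies $\Psi(c)\le\Psi(c^*)+O(W\|c-c^*\|^2)$.

If $z\le2$, then $\psi(x)$ is a concave function of $\|x\|^2$. Hence
$$\psi(p-c)\le\psi(p-c^*)+\tfrac z2r_p^{z-2}\big(\|p-c\|^2-\|p-c^*\|^2\big).$$
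Summing over $p$ and using (5) gives $\Psi(c)\le\Psi(c^*)+\frac z2W\|c-c^*\|^2$.

If $z>2$, then $W\ge|Q|\rho^{z-2}=\delta G/\rho^2$, so $\sigma^2\le M\rho^2/100$. Now (8) gives $\|c-c^*\|\le2\rho$. Thus $p-c$ and $p-c^*$ both lie in the ball of radius $3r_p$ about the origin. On that ball, $\nabla\psi$ is Lipschitz with constant $z(z-1)(3r_p)^{z-2}$. Since $\nabla\Psi(c^*)=0$, we get
$$\Psi(c)\le\Psi(c^*)+\tfrac12z(z-1)3^{z-2}\,W\|c-c^*\|^2 .$$

This proves the claim. Under (8) we have $W\|c-c^*\|^2\le480G/M$, so (4) yields $\mathrm{cost}(Q,c)\le\Delta(Q)+O(G/M)$. It remains to find a point of $\mathcal K(S)$ that satisfies (8).

**Step 3: a random recipe.** Call $p\in Q$ *near* if $\|v_p\|\le r_p$, and *far* otherwise. Let $Q'=\{p\in Q:v_p\ne0\}$. This set contains all far points. For $p\in Q'$ put
$$s_p=\min(\|v_p\|,r_p),\qquad m_p=\lceil\sigma/s_p\rceil,\qquad \ell_p=m_p\lceil r_p/\sigma\rceil .$$
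Using (1), then $\Phi\le BG$ and $s_p\le\|v_p\|$, and then $s_p\le r_p$, we obtain
$$\frac{\pi_p}{q(p)}\le\frac{2\Phi\,r_p^{z-2}}{W\|v_p\|^z}\le B\,\frac{\sigma^2r_p^{z-2}}{s_p^z}\le B\Big(\frac\sigma{s_p}\Big)^{z+2}\Big(\frac{r_p}\sigma\Big)^{z}\le B\ell_p^{\,g}.$$
Hence
$$\gamma_p:=\frac{\pi_p}{m_p\,q(p)\,B\ell_p^{\,g}}\le1.$$

Extend the sample by independent draws $p_{N+1},p_{N+2},\dots$ from $q$. Starting from the zero recipe and using fresh randomness, do the following.

1. Draw $M$ independent points from $\pi$. For each draw that is a near point $p$, add $1$ to $y_{a(p)}$.
2. For each $t$ such that $p=p_t$ lies in $Q'$ and $\ell(t)\le\ell_p$, *select* $t$ with probability $\gamma_p$, using an independent coin. If $t$ is selected, set $x_t=m_p$ when $p$ is far, and set $x'_t=m_p$ when $p$ is near.

Exactly $BM\ell_p^g$ indices have level at most $\ell_p$. So for each $p\in Q'$,
$$\mathbb E\,\#\{\text{selected }t:p_t=p\}=BM\ell_p^{\,g}\,q(p)\,\gamma_p=M\pi_p/m_p. \tag{9}$$

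The contributions of the $M$ draws and of the individual indices $t$ are pairwise independent, and only finitely many can be nonzero. The variance of a sum of such contributions is therefore at most the sum of their second moments.

**Step 4: three estimates.**

*The length.* A selected index with $p_t=p$ adds at most $m_p+\ell_p$ to the length. By (9) and (6), the expected length is at most
$$M+M\sum_{p\in Q'}\pi_p\big(1+\lceil r_p/\sigma\rceil\big)\le4M .$$
So the length exceeds $L$ with probability at most $0.1$.

*The denominator.* Let $Z=\sum_ay_a+\sum_tx_t$. By (9), $\mathbb EZ=M\pi(\text{near})+M\pi(\text{far})=M$. A far point has $s_p=r_p\ge\rho$, so $m_p\le1+M/100$ by (7). Hence
$$\operatorname{Var}Z\le M+M\sum_{p\text{ far}}\pi_pm_p\le2M+\frac{M^2}{100}\le\frac{M^2}{50}.$$
By Chebyshev's inequality, $Z<M/2$ has probability at most $0.08$.

*The numerator.* Let
$$U=\sum_ay_a(a-c^*)+\sum_tx_t(p_t-c^*)+\sum_tx'_t\,v_{p_t}.$$
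By (9), the identity $a(p)+v_p=p$, and (5),
$$\mathbb EU=M\sum_{p\text{ near}}\pi_p\big(a(p)-c^*+v_p\big)+M\sum_{p\text{ far}}\pi_p(p-c^*)=0 .$$
A near point has $\|a(p)-c^*\|\le2r_p$. A selected index with $p_t=p$ contributes a vector of norm at most $m_ps_p$, whether $p$ is near or far. Moreover $m_ps_p^2\le\sigma s_p+s_p^2\le\sigma r_p+r_p^2$. So (9) and (6) give
$$\mathbb E\|U\|^2\le4M\sum_p\pi_pr_p^2+M\sum_{p\in Q'}\pi_pm_ps_p^2\le6M\sigma^2 .$$
Thus $\|U\|^2>60M\sigma^2$ has probability at most $0.1$.

With probability at least $0.72$, none of these three bad events occurs. The recipe then has length at most $L$, so it uses only $p_1,\dots,p_N$. Its point (2) is $c=c^*+U/Z\in\mathcal K(S)$, and this point satisfies (8). The existence of such a point depends only on $S$, so the lemma follows. ∎

## 3. The algorithms

We use two known ways to obtain a rough solution with $\Phi\le\alpha\,\mathrm{OPT}$.

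- **Randomized.** $D^z$-seeding takes time $O(ndk)$ and returns $k$ centers of expected cost $O(\log k)\cdot\mathrm{OPT}$ [AV07]. By Markov's inequality, it achieves $\alpha=O(\log k)$ with probability at least $39/40$.
- **Deterministic.** Local search finds, in polynomial time, a constant-factor approximation among solutions with centers in $P$ [GT08]. Restricting the centers to $P$ loses a factor of at most $2^z$. So it achieves $\alpha=O(1)$.

Set $B=\lceil\alpha k\rceil$ and $M=\lceil\max(2K/\varepsilon,\,100z+200)\rceil$. Then $N=\mathrm{poly}(k/\varepsilon)$, and $|\mathcal K(S)|=k^{O(1/\varepsilon)}$ by Lemma 4.

Let $(Q_1,\dots,Q_k)$ be a partition, and suppose each $c_i$ satisfies the conclusion of Lemma 5 for $Q_i$. Since $k\Phi/B\le\mathrm{OPT}\le\sum_i\Delta(Q_i)$,
$$\sum_i\mathrm{cost}(Q_i,c_i)\le\Big(1+\frac{2K}M\Big)\sum_i\Delta(Q_i)\le(1+\varepsilon)\sum_i\Delta(Q_i). \tag{10}$$

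### Proof of Theorem 2(a)

The algorithm has three steps.

1. Compute a rough solution by $D^z$-seeding.
2. Draw $R=\lceil\log_2(40k)\rceil$ samples $S_1,\dots,S_R$, each of $N$ points, independently by $D^z$-sampling with respect to this solution. If $\Phi=0$, sample uniformly.
3. Let $\mathcal K=\bigcup_j\mathcal K(S_j)$, and output the list $\mathcal L=\mathcal K^k$.

The list has size $k^{O(k/\varepsilon)}$. With an alias table for sampling, the running time is as claimed.

Fix a partition. By Lemma 5, the probability that some cluster has no suitable candidate in $\mathcal K$ is at most $k2^{-R}\le1/40$. The rough solution fails with probability at most $1/40$. Otherwise (10) applies. ∎

### Proof of Theorem 1(a)

If $\Phi=0$, output $A$. Otherwise, apply the argument above to an optimal partition. With probability at least $0.95$, we have $\Phi\le\alpha\,\mathrm{OPT}$ and $\mathcal L$ contains a $(1+\varepsilon)$-approximation. We identify a good tuple by sensitivity sampling [LS10].

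Let $P_b=a^{-1}(b)$ for $b\in A$, and define the distribution
$$\tau(p)=\frac{\|v_p\|^z}{2\Phi}+\frac1{2\,|a(P)|\,|P_{a(p)}|}.$$
For every set $C$ of at most $k$ centers, the triangle inequality gives
$$\mathrm{dist}(p,C)^z\le2^{z-1}\big(\|v_p\|^z+\mathrm{dist}(a(p),C)^z\big)$$
and, after summing over $P_b$,
$$|P_b|\,\mathrm{dist}(b,C)^z\le2^{z-1}\big(\Phi+\mathrm{cost}(P,C)\big).$$
Also $\Phi\le\alpha\,\mathrm{cost}(P,C)$. So for $p\sim\tau$, the nonnegative variable $\mathrm{dist}(p,C)^z/\tau(p)$ has mean $\mathrm{cost}(P,C)$ and is at most $O(\alpha k)$ times its mean.

Draw $O(\alpha k\varepsilon^{-2}\log(80|\mathcal L|))=\mathrm{poly}(k/\varepsilon)$ test points from $\tau$. By Chernoff and union bounds, with probability at least $39/40$ they estimate the cost of every tuple in $\mathcal L$ within a factor $1\pm\varepsilon$. The tuple with the smallest estimate is then a $(1+O(\varepsilon))$-approximation. Rescale $\varepsilon$.

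For the running time, note that there are only $\mathrm{poly}(k/\varepsilon)$ anchors, sample points and test points. Compute their Gram matrix in time $d\cdot\mathrm{poly}(k/\varepsilon)$, and store each candidate by its coefficients in (2). Each estimate then takes $\mathrm{poly}(k/\varepsilon)$ time. Only the winning tuple is converted back to coordinates. ∎

### Proof of Theorems 2(b) and 1(b)

Use the deterministic rough solution. Choose a prime $h$ with $\max(2n,N)\le h\le2\max(2n,N)$. Choose a map $\phi:\mathbb F_h\to P$ that gives each $p$ at least $\lceil h\|v_p\|^z/(2\Phi)\rceil$ preimages. This is possible because these numbers sum to at most $h/2+n\le h$. If $\Phi=0$, take any map. The image under $\phi$ of a uniform element then has a distribution satisfying (1).

For a seed $\omega=(\omega_1,\omega_2)\in\mathbb F_h^2$, let
$$S(\omega)=\big(\phi(\omega_1+t\omega_2)\big)_{t=1}^N .$$
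For uniform $\omega$, these points are pairwise independent. By Lemma 5, for each $Q$ a fraction $\beta\ge1/2$ of the seeds yield a suitable candidate.

For each of the $h^4$ pairs of seeds $(\omega,\omega')$, output all $k$-tuples from
$$\bigcup_{j=1}^{2k}\mathcal K\big(S(\omega+j\omega')\big).$$
Since $2k\le h$, the $2k$ seeds $\omega+j\omega'$ of a uniform pair are uniform and pairwise independent. By Chebyshev's inequality, all of them fail for a given cluster with probability at most $(1-\beta)/(2k\beta)\le1/(2k)$.

So for every partition, some pair succeeds for all $k$ clusters, and (10) applies. The list has size $h^4k^{O(k/\varepsilon)}=n^4k^{O(k/\varepsilon)}$. Evaluating every tuple on $P$ proves Theorem 1(b). ∎

## 4. The list size is optimal

We prove Theorem 2(c). The instance is the standard basis, as in [BJK18], but we use larger clusters and a decoding argument.

Let $m=\lfloor1/(500\varepsilon)\rfloor\ge25$, let $n=km$, and let $P=\{e_1,\dots,e_n\}\subset\mathbb R^n$. Consider the ordered partitions of $P$ into $k$ parts of size $m$. There are at least $(k!)^m\ge k^{n/2}$ of them. We show that one tuple serves at most $k^{n/4}$.

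**A good center is close to the centroid.** Let $Q$ be a part, with centroid $\mu$. Each point of $Q$ is at distance $b=\sqrt{1-1/m}$ from $\mu$. We claim that for every $x\in\mathbb R^n$,
$$\frac1m\sum_{e_j\in Q}\|e_j-\mu-x\|\ge b+\tfrac15\min(\|x\|^2,1). \tag{11}$$

The left side is convex in $x$ and equals $b$ at $x=0$. So it suffices to treat $\|x\|\le1$. Put $u_j=(e_j-\mu)/b$ and $w_j=e_j-\mu-x$. The components of $w_j$ and $-x$ orthogonal to the unit vector $u_j$ agree, and $\|w_j\|\le2$. Hence
$$\|x\|^2-\langle x,u_j\rangle^2=\|w_j\|^2-\langle w_j,u_j\rangle^2\le4\big(\|w_j\|-\langle w_j,u_j\rangle\big).$$
Now average over $e_j\in Q$. Since $\sum_ju_j=0$, the average of $\langle w_j,u_j\rangle$ is $b$. Since $\sum_j\langle x,e_j-\mu\rangle^2\le\|x\|^2$, the average of $\langle x,u_j\rangle^2$ is at most $\|x\|^2/(m-1)$. As $\frac14(1-\frac1{m-1})\ge\frac15$, this proves (11).

Suppose $(c_1,\dots,c_k)$, in this order, serves $(Q_1,\dots,Q_k)$, and let $\mu_i$ be the centroid of $Q_i$. We have $\Delta(Q_i)\le mb^z$. By the power mean inequality, the average distance of a point to its assigned center is at most $(1+\varepsilon)^{1/z}b\le b+\varepsilon$. So (11) gives
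$$\sum_i\min(\|c_i-\mu_i\|^2,1)\le5\varepsilon k. \tag{12}$$

**Decoding the partition.** Let $J=\{i:\|c_i-\mu_i\|\le1\}$, which is nonempty by (12). Label each point $e_j$ with the least $i\in J$ that maximizes the coordinate $c_i(j)$.

Suppose $i\in J$ and a point $e_j\in Q_i$ receives a label $i'\ne i$. Then $c_{i'}(j)\ge c_i(j)$, whereas $\mu_i(j)=1/m$ and $\mu_{i'}(j)=0$. So coordinate $j$ contributes at least $1/(2m^2)$ to $\sum_{i\in J}\|c_i-\mu_i\|^2$. By (12), the number of wrong labels is at most
$$m(k-|J|)+2m^2\sum_{i\in J}\|c_i-\mu_i\|^2\le10\varepsilon km^2\le n/50 .$$

Given the tuple, a served partition is therefore determined by an ordering of the centers, the set $J$, and at most $n/50$ corrections. The binary entropy of $1/50$ is below $0.15$. Since $k\ge2$ and $m\ge25$, the number of served partitions is at most
$$k!\cdot2^k\cdot2^{0.15n}\,k^{0.02n}\le k^{2k+0.17n}\le k^{n/4}.$$

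If a random list serves each partition with probability at least $1/2$, then some outcome serves at least half of our partitions. That outcome has at least $\frac12k^{n/4}=k^{\Omega(k/\varepsilon)}$ tuples. ∎

## 5. Every monotone norm

We prove Theorem 3. Let $C^*=\{c_1^*,\dots,c_k^*\}$ be optimal for $f$, with nearest-center clusters $O_1,\dots,O_k$. In this section, $r_p=\mathrm{dist}(p,C^*)$ and $\mathrm{OPT}=f(r)$. We may assume that $P$ has more than $k$ distinct points, so that $\mathrm{OPT}>0$. Write $\mathbf 1_S$ for the indicator vector of $S\subseteq P$.

**Guessing the optimum.** Moving each optimal center to its nearest input point at most doubles every distance. Also, for $x\ge0$,
$$\max_pf(\mathbf 1_{\{p\}})x_p\le f(x)\le n\max_pf(\mathbf 1_{\{p\}})x_p .$$
Hence one of the numbers $2^jf(\mathbf 1_{\{p\}})\|p-p'\|$, with $p,p'\in P$ and $0\le j\le\lceil\log_2n\rceil$, lies in $[\mathrm{OPT},2\,\mathrm{OPT}]$. We try all positive numbers of this form. Let $\Lambda$ be a correct guess.

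**Starting points.** For $c\in\mathbb R^d$ define
$$u(c)=\min_{\emptyset\ne S\subseteq P}\Big(\max_{p\in S}\|p-c\|+\frac{\Lambda}{f(\mathbf 1_S)}\Big).$$
By monotonicity, it suffices to try the $j$ points nearest to $c$, for each $j$. The function $u$ is 1-Lipschitz. Every nonempty $S$ satisfies $f(\mathbf 1_S)\min_{p\in S}r_p\le\Lambda$, so $\mathrm{dist}(c,C^*)\le u(c)$.

As in [ABB+23], we use a greedy rule going back to Plesník. Scan $P$ in increasing order of $u$. Add $p$ to an initially empty set $A$ if $\|p-a\|>u(p)+u(a)$ for all $a\in A$. The closed balls of radius $u(a)$ about the points $a\in A$ are disjoint, and each contains an optimal center. So $|A|\le k$.

Every $p\in P$ has $\mathrm{dist}(p,A)\le2u(p)$. Put $u_i=u(c_i^*)$. Some input point $p$ lies within distance $u_i$ of $c_i^*$, and this point has $u(p)\le2u_i$. Therefore
$$\mathrm{dist}(c_i^*,A)\le5u_i. \tag{13}$$

**One trial.** Let $\eta=\varepsilon/(4k)$ and $T=k\lceil(2/\varepsilon)\ln(5/\eta)\rceil$. Choose $c_1,\dots,c_k$ independently and uniformly from $A$. Then repeat the following $T$ times.

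1. Compute $x_p=\min_i\|p-c_i\|$ for all $p$, and an approximate subgradient $w$ at $x$.
2. Sample $p$ with probability $w_px_p/\langle w,x\rangle$. Independently, choose $i\in[k]$ uniformly.
3. Replace $c_i$ by $(1-\varepsilon)c_i+\varepsilon p$.

Return the best solution seen. For the $\ell_2$ norm and its exact gradient, step 2 is precisely $D^2$-sampling.

**Analysis.** Call a state *successful* if $\langle w,x\rangle\le(1+4\varepsilon)\mathrm{OPT}$. In that case $f(x)\le(1+\varepsilon)(1+4\varepsilon)\mathrm{OPT}$.

Call cluster $i$ *finished* if $\|c_i-c_i^*\|\le\eta u_i$. Call a point $p\in O_i$ *useful* if cluster $i$ is unfinished and $x_p>(1+\varepsilon)r_p$.

Let $S_i=\{p\in O_i:r_p<u_i/2\}$. If $S_i\ne\emptyset$, the definition of $u$ gives $u_i\le u_i/2+\Lambda/f(\mathbf 1_{S_i})$. So in all cases
$$u_if(\mathbf 1_{S_i})\le2\Lambda\le4\,\mathrm{OPT}.$$
A point $p$ of a finished cluster $i$ has $x_p\le r_p+\eta u_i$. This is at most $(1+\varepsilon)r_p$ unless $p\in S_i$. Consequently
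$$\sum_{p\text{ not useful}}w_px_p\le(1+\varepsilon)\langle w,r\rangle+\eta\sum_iu_i\langle w,\mathbf 1_{S_i}\rangle\le(1+2\varepsilon)\mathrm{OPT}. \tag{14}$$

Call a step *good* if $p$ is useful and $p\in O_i$ for the chosen $i$. By (14), a step from an unsuccessful state is good with probability at least
$$\frac1k\Big(1-\frac{1+2\varepsilon}{1+4\varepsilon}\Big)\ge\frac\varepsilon{2k}.$$

In a good step, $\|p-c_i\|\ge x_p>(1+\varepsilon)r_p$. Since $(1-\varepsilon)(1+\varepsilon)^2\ge1$ for $\varepsilon\le1/2$,
$$\begin{aligned}\|(1-\varepsilon)c_i+\varepsilon p-c_i^*\|^2&=(1-\varepsilon)\|c_i-c_i^*\|^2+\varepsilon r_p^2-\varepsilon(1-\varepsilon)\|p-c_i\|^2\\&\le(1-\varepsilon)\|c_i-c_i^*\|^2 .\end{aligned}$$

By (13), with probability at least $k^{-k}$ the trial starts with $\|c_i-c_i^*\|\le5u_i$ for all $i$. From such a start, and as long as all steps are good, each cluster is finished after at most $T/k$ moves of its center and is never moved again. After $T$ good steps there are no useful points, so the state is successful by (14).

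A trial therefore reaches a successful state with probability at least
$$k^{-k}\Big(\frac\varepsilon{2k}\Big)^T=2^{-O((k/\varepsilon)\log^2(k/\varepsilon))}.$$
Run three times the reciprocal of this many independent trials, and rescale $\varepsilon$. This proves Theorem 3. ∎
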